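\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title{Coherence of Vortex Lines and Sharp Non-blowup Conditions for 3-D Incompressible Euler Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the maximum vorticity of a 3-D Euler flow in terms of one vortex line segment chosen at each time. The bound contains the non-blowup theorem of Deng, Hou and Yu. It also shows that, when the velocity is controlled in the whole space, the segments need not be nested, lie on the same vortex line, or have bounded curvature. In the critical case of their theorem we find an explicit threshold for the scaling constants, and we prove that it is the best one that follows from the energy bound and the Euler equations near the segments.
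\end{abstract}

\section{Introduction}

We study the formation of singularities in the 3-D incompressible Euler equations
\begin{equation}\label{euler}
u_t+(u\cdot\nabla)u=-\nabla P,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0
\end{equation}
in $\R^3$. Let $\omega=\nabla\times u$ be the vorticity, $\xi=\omega/|\omega|$ its direction, and $\Omega(t)=\|\omega(\cdot,t)\|_{L^\infty}$. By the theorem of Beale, Kato and Majda \cite{BKM}, a solution blows up at time $T$ exactly when $\int_0^T\Omega\,dt=\infty$. Singularities do occur for data with H\"older continuous vorticity \cite{El,Sh,Ch,SWZZ}, and constructions from smooth data have recently been given in \cite{OAI,ABC}. A non-blowup criterion therefore describes a property that these singularities, and all others, must have.

Constantin, Fefferman and Majda \cite{CFM} found that the regularity of $\xi$ limits vortex stretching. Their main hypotheses are that $u$ is bounded and that $\|\nabla\xi\|_{L^\infty}$ is square integrable in time, in a region of size $O(1)$. C\'ordoba and Fefferman \cite{CF} excluded the uniform collapse of regular vortex tubes when $\|u\|_{L^\infty}$ is integrable in time. Deng, Hou and Yu \cite{DHY} reduced the region to a single vortex line segment $L_t$, whose length $L(t)$ may tend to zero. Let $\kappa$ and $n$ be the curvature and the unit normal of $L_t$, and put
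\[
U_\xi=\max_{L_t}(u\cdot\xi)-\min_{L_t}(u\cdot\xi),\qquad U_n=\max_{L_t}|u\cdot n|,\qquad M=\max_{L_t}\max(\kappa,|\nabla\cdot\xi|).
\]
Their main result \cite[Theorem 2]{DHY} assumes that $\Omega$ is increasing, that the segments are \emph{nested} (each lies in the image of the earlier ones under the flow), and that
\begin{gather}
\|\omega\|_{L^\infty(L_t)}\ge c_0\Omega(t),\qquad M(t)L(t)\le C_0,\label{geom}\\
U_\xi+U_nML\lesssim (T-t)^{-\alpha},\qquad L\gtrsim (T-t)^\beta.\label{power}
\end{gather}
It excludes blow-up when $0<\alpha<1$ and $\alpha+\beta<1$.

Two restrictions of this theorem have received further attention. The first is the exclusion of the critical case $\alpha+\beta=1$, which is the case of self-similar scaling and of the scenario of Kerr \cite{K1,K2}. Deng, Hou and Yu \cite{DHY2} treated it under a smallness condition on the constants in (\ref{power}). The second is the nesting, which forces one fluid particle to carry vorticity comparable to $\Omega(t)$ up to time $T$. Hou and Shi \cite{HS} replaced it by three conditions: all $L_t$ lie on one material vortex line, $|\omega|$ attains its maximum over $L_t$ at an end point, and the other end point slides at a controlled speed. For $\kappa$ and $\nabla\cdot\xi$ bounded in $L^1(L_t)$, they estimated $\log\Omega$ by a multiple of $\int\max_{L_t}|u|\,L^{-1}dt$. This again covers the critical case for small constants. To our knowledge these are the strongest earlier results of this kind.

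Our starting point is that the integral $\int ds/|\omega|$ over a vortex line segment is conserved by the flow. This is a form of Helmholtz's law, see \cite[Lemma 2]{DHY}. We take from \cite{DHY} the idea of following a segment backward in time, and from \cite{HS} the idea of averaging the vorticity over it, although our average is the harmonic mean and theirs is the arithmetic mean. The new step is a maximum principle. We weight the harmonic mean by a function of the size of the segment, and take the supremum over a whole family of material segments. The weight forces every segment which nearly attains the supremum to be long, and a long segment has a small relative rate of stretching.

We obtain three results. The first is a growth estimate which contains the theorem of \cite{DHY} and needs neither (\ref{geom}) nor the monotonicity of $\Omega$. If the velocity is measured in the whole space, it needs no relation at all between the segments at different times. This gives a necessary and sufficient condition for blow-up in terms of a single vortex line. The second result gives an explicit threshold for the constants in the critical case. The third shows in what sense the first two are optimal. In particular, the constant-free critical statement is false for flows of bounded energy which solve (\ref{euler}) near the segments. We do not decide whether it fails for a finite energy solution of (\ref{euler}) in all of $\R^3$.

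Section 2 states these results and compares them with earlier criteria. Section 3 contains the proofs. An estimate of the mean velocity along a vortex line is proved in the Appendix.

\vspace{0.2in}
\noindent{\bf Notations}

\begin{itemize}
\item A solution is a nonzero $u\in C([0,T);L^2)$ which solves (\ref{euler}) and is bounded in $C^{1,\nu}$ on compact time intervals, for some $\nu\in(0,1)$. This includes $H^s$ solutions with $s>5/2$. The Beale--Kato--Majda criterion holds in this class \cite[Theorem 4.2.3]{Che}. Wherever $\kappa$ or $\nabla\cdot\xi$ appears, $\omega$ is assumed to be $C^1$ in $x$.
\item We write $\tau=T-t$. The map $X(\cdot,t,\sigma)$ sends the position of a particle at time $t$ to its position at time $\sigma$.
\item A \emph{vortex line segment} $J$ at time $t$ is a simple arc $\gamma:[0,m]\to\R^3$ with $\gamma'=\omega(\gamma,t)\ne0$. We write $s$ for arc length, $|J|$ for the length, and $d(J)$ for the distance between the end points. The \emph{mass} of $J$ is $m(J)=m=\int_Jds/|\omega|$, so that
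\begin{equation}\label{trivial}
d(J)\le |J|\le m(J)\,\Omega(t).
\end{equation}
We set $J^\sigma=X(J,t,\sigma)$.
\item The constants $C$, and those implied by $\lesssim$, $\gtrsim$, $\sim$, do not depend on time. Time integrals of nonnegative functions are upper integrals, so the segments need not be chosen measurably.
\end{itemize}

\section{Main Results and Their Implications}

Let a vortex line segment $L_t$ be given for each $t\in[0,T)$. Since the initial time can be shifted, it suffices in the non-blowup statements below to have the segments for $t$ near $T$. We consider two settings.

\begin{itemize}
\item[(N)] \emph{Nested segments.} We assume $L_t^\sigma\subseteq L_\sigma$ for $\sigma\le t$, and define
\[
L(t)=|L_t|,\qquad U(t)=\sup_{J\subseteq L_t}\int_J\xi\cdot\pa_su\,ds\ \ge0,
\]
where the supremum is over subsegments.
\item[(F)] \emph{Free segments.} We assume nothing about the family, and define
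\[
L(t)=d(L_t),\qquad U(t)=\sup_{|x-y|\le L(t)}|u(x,t)-u(y,t)|\ \le 2\|u(\cdot,t)\|_{L^\infty}.
\]
\end{itemize}
Setting (N) is that of \cite{DHY}. Since $\xi\cdot\pa_su=\pa_s(u\cdot\xi)-\kappa\,u\cdot n$, in this setting we have
\begin{equation}\label{compare}
U\le U_\xi+U_nML.
\end{equation}
In both settings we put
\[
q(t)=\frac{L(t)}{m(L_t)\,\Omega(t)}\in(0,1].
\]
In (N), this is the harmonic mean of $|\omega|$ over $L_t$ divided by $\Omega(t)$. In (F), the same quotient is multiplied by the ratio of chord to arc.

Our first theorem makes no assumption on the derivatives of $\xi$ or on the size of $q$.

\begin{thm}\label{thm1}
In either setting, suppose that $L(t)\le L_0$ for all $t$. Let $\ep>0$ and $\Lambda(t)=q(t)^{1/\ep}L(t)$. Then
\begin{equation}\label{main}
\Omega(t)\le\Omega(0)\left(\frac{L_0}{\Lambda(t)}\right)^{\ep}\exp\left(3(1+\ep)\int_0^t\frac{U(\sigma)}{\Lambda(\sigma)}\,d\sigma\right).
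\end{equation}
In particular, there is no blow-up at time $T$ if $\int_0^T(U/\Lambda+\Lambda^{-\ep})\,dt<\infty$ for some $\ep>0$.
\end{thm}

For power laws this takes the following form.

\begin{cor}\label{cor1}
In either setting, suppose that $L$ is bounded and that
\[
U\lesssim\tau^{-\alpha},\qquad L\gtrsim\tau^\beta,\qquad q\gtrsim\tau^\delta,
\]
where $-\infty<\alpha<1$ and $\beta,\delta\ge0$. If $\beta<(1-\alpha)(1-\delta)$, there is no blow-up at time $T$.
\end{cor}

In (N) the boundedness of $L$ is automatic, since $L(t)\le L(0)+\int_0^tU$ by Lemma \ref{mass} below. Also (\ref{geom}) implies $q\ge c_0e^{-C_0}$, by Lemma \ref{mono}. The theorem of \cite{DHY} is therefore contained in the case (N), $\delta=0$. The corollary allows the vorticity on $L_t$ to be smaller than $\Omega(t)$ by a power of $T-t$. In (F) it also allows the segment to jump from one vortex line to another at every instant, at the price of a velocity bound away from the segment.

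The freedom in (F) lets us choose the best segment at each time. Fix $c_0\in(0,1)$ and define the \emph{coherence length}
\[
\lambda(t)=\sup\big\{d(J):\ J\text{ a vortex line segment at time }t,\quad c_0\,m(J)\,\Omega(t)\le d(J)\le1\big\}.
\]
It measures how far one can travel along some vortex line while the vorticity vector stays, on average, comparable to its maximum and aligned. It is computed from the vorticity at the single time $t$.

\begin{cor}\label{cor2}
A solution blows up at time $T$ if and only if
\[
\int_0^T\frac{\|u(\cdot,t)\|_{L^\infty}}{\lambda(t)}\,dt=\infty .
\]
\end{cor}

We turn to the critical case. For $\beta>0$ and $C_0>0$ let
\begin{equation}\label{Kstar}
p_*=\max\Big(1,\,2-\frac{5\beta}2\Big),\qquad
K_*=\max_{0<\ell\le1}\Big[(p_*+\beta)\frac{1-e^{-C_0\ell}}{C_0}-\beta\ell\Big].
\end{equation}
Explicitly,
\[
K_*=\begin{cases}
(p_*+\beta)\dfrac{1-e^{-C_0}}{C_0}-\beta &\text{if } e^{C_0}\le1+p_*/\beta,\\[3mm]
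\dfrac{p_*-\beta\log(1+p_*/\beta)}{C_0} &\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm2}
In setting {\rm (N)}, assume (\ref{geom}) for some $c_0>0$, and assume that
\[
U(t)\le C_U\,\tau^{\beta-1},\qquad L(t)\ge c_L\,\tau^\beta
\]
for some $\beta>0$. If $C_U/c_L<K_*$, there is no blow-up at time $T$.
\end{thm}

The threshold does not depend on $c_0$. It tends to $p_*$ as $C_0\to0$ and decays like $1/C_0$ as $C_0\to\infty$. The value $1$ in $p_*$ comes from the Beale--Kato--Majda criterion. The value $2-5\beta/2$ comes from the conservation of energy, and it takes over when $\beta<2/5$. The exponent $2/5$ is known in the study of self-similar singularities \cite{Co,CIV}.

Our last theorem shows the limits of these criteria.

\begin{thm}\label{thm3}
{\rm (a)} There are a solution which blows up at time $T$, a number $\beta>1$, and segments in setting {\rm (F)} such that $q\gtrsim1$, $L\sim\tau^\beta$ and $U\lesssim\tau^{\beta-1}$ for $t$ near $T$. Thus equality of the exponents cannot be allowed in Corollary \ref{cor1}.

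{\rm (b)} Let $\beta>0$, $C_0>0$, $K>K_*$ and $T=1$. There is a smooth divergence-free field $u$ on $\R^3\times[0,1)$, supported in a fixed ball and bounded in $L^2$, with nested straight vortex line segments $L_t$, such that $u$ solves (\ref{euler}) in a neighborhood of $\{(x,t):x\in L_t\}$ and
\[
L=\tau^\beta,\qquad ML\le C_0,\qquad U_\xi+U_nML\le K\tau^{\beta-1},\qquad
\|\omega\|_{L^\infty(L_t)}\sim\Omega(t)=A\tau^{-p_*}
\]
for a constant $A>0$. In particular, $\Omega$ is increasing and $\int_0^T\Omega\,dt=\infty$.
\end{thm}

The solution in (a) was constructed by Chen \cite{Ch}; we only verify the stated bounds. The field in (b) is not a solution in the whole space. However, the proof of Theorem \ref{thm2} derives $\int_0^T\Omega\,dt<\infty$ from incompressibility, the energy bound, and the equations near the segments, and the proof in \cite{DHY} uses no more. No argument based on these facts can raise $K_*$ or reach $\alpha+\beta>1$ in (\ref{power}). It remains open whether a finite energy solution in the whole space can blow up under the hypotheses of Theorem \ref{thm2} with $C_U/c_L\ge K_*$.

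The following examples relate these results to earlier work.

\begin{example}
We first compare with \cite{CFM}. Fix $c_1\in(0,1)$, and let $N(t)$ be the supremum of $\max(\kappa,|\nabla\cdot\xi|)$ over the set $E_t=\{|\omega|\ge c_1\Omega(t)\}$. Then there is no blow-up if
\begin{equation}\label{cfm}
\int_0^T\|u(\cdot,t)\|_{L^\infty}\,\big(1+N(t)\big)\,dt<\infty .
\end{equation}
Indeed, follow the vortex line from a maximum point of $|\omega|$ for the length $l=\eta/(1+N)$, where $\eta=\min(1,\frac12\log(1/c_1))$. By Lemma \ref{mono} this segment $J$ stays in $E_t$, so its tangent turns by at most one radian. Hence $d(J)\ge l/2$ and $m(J)\Omega\le l/c_1$. With $c_0=c_1/2$ we get $\lambda\ge l/2$, and Corollary \ref{cor2} applies.

For bounded velocity, (\ref{cfm}) asks for integrability in time where \cite{CFM} asks for square integrability. It involves only $\kappa$ and $\nabla\cdot\xi$, and only on the set $E_t$, which may shrink to a point.
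\end{example}

\begin{example}
Kerr's scenario has $\alpha=\beta=1/2$. Suppose that $|u|\le C_u\tau^{-1/2}$ on $L_t$, and take $C_0=0.1$ as in Hou and Li \cite[Section 4.2]{HL}. They report that \cite{DHY2} excludes blow-up when $2C_u<0.43\,c_L$. By (\ref{compare}) we may take $C_U=2.1\,C_u$, and here $K_*=0.927\ldots$. So Theorem \ref{thm2} excludes blow-up when $2C_u<0.88\,c_L$. For large $C_0$, the admissible ratio $C_u/c_L$ in \cite{HS} is exponentially small, while ours is $K_*/(2+C_0)\sim C_0^{-2}$.

In the computation of \cite{HL} itself the velocity appears to stay bounded. For such a flow, Corollary \ref{cor2} reduces the question of blow-up to the integrability of $1/\lambda$, which can be examined without tracking particles.
\end{example}

\section{Proofs of the Main Results}

We begin with two facts about a single segment. We then set up the maximum principle, which gives both Theorem \ref{thm1} and Theorem \ref{thm2}, and finally we prove Theorem \ref{thm3}.

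\subsection{Mass and Length of Vortex Lines}

The first lemma is an integrated form of the stretching identities in \cite[Section 3.2]{DHY}.

\begin{lem}\label{mass}
If $J$ is a vortex line segment at time $t$, then $J^\sigma$ is a vortex line segment at time $\sigma$, and $m(J^\sigma)=m(J)$. If $\chi$ is a continuous weight on $J$ which is carried by the flow, then
\begin{equation}\label{stretch}
\frac{d}{d\sigma}\int_{J^\sigma}\chi\,ds=\int_{J^\sigma}\chi\;\xi\cdot\pa_su\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $\gamma^\sigma(\mu)=X(\gamma(\mu),t,\sigma)$ for $0\le\mu\le m(J)$. Cauchy's formula \cite{MB} gives
\[
\pa_\mu\gamma^\sigma=\nabla X\,\omega(\gamma,t)=\omega(\gamma^\sigma,\sigma),
\]
which proves the first assertion. Moreover $\pa_\sigma|\pa_\mu\gamma^\sigma|=\xi\cdot\pa_\mu[u(\gamma^\sigma,\sigma)]$. We multiply by $\chi$, which depends only on $\mu$, and integrate to get (\ref{stretch}).
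\end{proof}

The next lemma limits how fast the mass can grow when a segment is extended.

\begin{lem}\label{mono}
Suppose that $|\nabla\cdot\xi|\le M$ on a vortex line segment $J_0$, where $M>0$. Then $|\pa_s\log|\omega||\le M$ on $J_0$, and for subsegments $J\subseteq J'\subseteq J_0$ we have
\begin{equation}\label{extend}
\frac{e^{M|J|}-1}{m(J)}\le\frac{e^{M|J'|}-1}{m(J')} .
\end{equation}
\end{lem}

\begin{proof}
As observed in \cite[Lemma 1]{DHY}, the identity $\nabla\cdot(|\omega|\xi)=0$ means that $\pa_s\log|\omega|=-\nabla\cdot\xi$. To prove (\ref{extend}), we extend $J$ at one end at a time. Let $l$ and $m$ be the current length and mass, and let $a$ be the value of $|\omega|$ at the moving end. Then $dm/dl=1/a$ and $m\ge a^{-1}\int_0^le^{-Ms}ds$. Therefore
\[
\frac{d}{dl}\log m\le\frac{M}{1-e^{-Ml}}=\frac{d}{dl}\log\big(e^{Ml}-1\big).\qedhere
\]
\end{proof}

In particular, if $ML\le C_0$, then the values of $|\omega|$ on $L_t$ differ by a factor of at most $e^{C_0}$. Since $|J|/m(J)$ is one of these values for every $J\subseteq L_t$, we obtain
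\begin{equation}\label{pinch}
e^{-C_0}\frac{|J|}{m(J)}\le|\omega(x,t)|\le e^{C_0}\frac{|J|}{m(J)}\qquad\text{for all }x\in L_t .
\end{equation}

\subsection{A Maximum Principle for Material Segments}

We use the maximum principle in a form which does not require the supremum to be attained.

\begin{lem}\label{maxp}
Let $\mathcal G$ be a family of positive absolutely continuous functions, each $g\in\mathcal G$ being defined on an interval $[0,t_g]$. Suppose that $S=\sup_{g}\max g$ is finite, and that for some $\theta\in(0,1)$ every $g\in\mathcal G$ satisfies $g'\le0$ almost everywhere on $\{g>\theta S\}$. Then $S=\sup_gg(0)$.
\end{lem}

\begin{proof}
The function $\max(g,\theta S)$ is absolutely continuous, and its derivative is nonpositive almost everywhere. Hence $S\le\max(\sup_gg(0),\theta S)$. Since $\theta S<S$, the lemma follows.
\end{proof}

We shall measure the size of a segment in three ways, so we state the growth estimate for a general size. A \emph{size} is a function $D$ on vortex line segments such that $0<D(J)\le|J|$ and $\sigma\mapsto D(J^\sigma)$ is $C^1$.

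\begin{lem}\label{growth}
Let $D$ be a size with $D(L_t)\le L_0$ for all $t$. Let $\ep>0$ and
\[
\Lambda(t)=\left(\frac{D(L_t)}{m(L_t)\Omega(t)}\right)^{1/\ep}D(L_t).
\]
Let $t_*<T$, and let $h\ge0$ be a function in $L^1(0,t_*)$ such that, for $0\le\sigma\le t\le t_*$,
\begin{equation}\label{long}
D(L_t^\sigma)\ge\tfrac12\Lambda(\sigma)\quad\Longrightarrow\quad\frac{d}{d\sigma}\log D(L_t^\sigma)\le h(\sigma).
\end{equation}
Then
\[
\Omega(t_*)\,\Lambda(t_*)^\ep\le\Omega(0)\,L_0^\ep\,\exp\Big((1+\ep)\int_0^{t_*}h\,d\sigma\Big).
\]
\end{lem}

\begin{proof}
Let $H(\sigma)=(1+\ep)\int_0^\sigma h$. For each $t\le t_*$ define
\[
g_t(\sigma)=e^{-H(\sigma)}\,\frac{D(L_t^\sigma)}{m(L_t)}\,\min\big(D(L_t^\sigma),L_0\big)^\ep,\qquad 0\le\sigma\le t .
\]
These functions are absolutely continuous. By (\ref{trivial}) and the conservation of mass,
\begin{equation}\label{two}
g_t(\sigma)\le e^{-H(\sigma)}\Omega(\sigma)\min\big(D(L_t^\sigma),L_0\big)^\ep,
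\qquad
g_\sigma(\sigma)=e^{-H(\sigma)}\Omega(\sigma)\Lambda(\sigma)^\ep .
\end{equation}
Since $\Omega$ is bounded on $[0,t_*]$, the supremum $S$ of all these functions is finite.

Suppose that $g_t(\sigma)>2^{-\ep}S$. Then $g_t(\sigma)>2^{-\ep}g_\sigma(\sigma)$, and (\ref{two}) gives $D(L_t^\sigma)>\frac12\Lambda(\sigma)$. At almost every such $\sigma$, (\ref{long}) yields
\[
(\log g_t)'\le-(1+\ep)h+(1+\ep)h=0 .
\]
Lemma \ref{maxp} and (\ref{two}) now give $g_{t_*}(t_*)\le\sup_tg_t(0)\le\Omega(0)L_0^\ep$, which is the assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}:}
Write $D=D(L_t^\sigma)$, and suppose that $D\ge\frac12\Lambda(\sigma)$. In setting (N) we take $D(J)=|J|$. Since $L_t^\sigma$ is a subsegment of $L_\sigma$, (\ref{stretch}) gives
\[
\frac{d}{d\sigma}\log D\le\frac{U(\sigma)}{D}\le\frac{2U(\sigma)}{\Lambda(\sigma)} .
\]
In setting (F) we take $D(J)=d(J)$. Let $x,y$ be the end points of $L_t^\sigma$. The chord between them can be cut into at most $1+D/L(\sigma)$ pieces of length at most $L(\sigma)$. Since $\Lambda\le L$, we get
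\[
\frac{d}{d\sigma}\log D\le\frac{|u(x,\sigma)-u(y,\sigma)|}{D}\le\frac{U(\sigma)}{D}+\frac{U(\sigma)}{L(\sigma)}\le\frac{3U(\sigma)}{\Lambda(\sigma)} .
\]
In both cases (\ref{long}) holds for every integrable majorant $h$ of $3U/\Lambda$, and Lemma \ref{growth} gives (\ref{main}). If $U/\Lambda+\Lambda^{-\ep}$ has a finite integral over $[0,T)$, then so does $\Omega$, and the Beale--Kato--Majda criterion applies. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor1}:}
Take $\ep=1/(1-\alpha)$ and put $\eta=\delta+\beta/(1-\alpha)$, so that $\eta<1$. Then $\Lambda\gtrsim\tau^{(1-\alpha)\eta}$. Hence $\Lambda^{-\ep}\lesssim\tau^{-\eta}$ and $U/\Lambda\lesssim\tau^{-\alpha-(1-\alpha)\eta}$. Both are integrable. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor2}:}
Suppose that the integral is finite. Since $\lambda\le1$, we have $\int_0^T\|u\|_{L^\infty}dt<\infty$. Let $\phi\in C_c^\infty(\R^3)$ equal $1$ near the origin. The local energy identity and the bound $\|P\|_{L^{3/2}}\le C\|u\|_{L^3}^2$ give
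\[
\Big|\frac{d}{dt}\int|u|^2\phi(x/R)\,dx\Big|\le\frac CR\|u\|_{L^3}^3\le\frac CR\|u\|_{L^\infty}\|u_0\|_{L^2}^2 .
\]
For a fixed large $R$, it follows that $\int|u|^2\phi(x/R)\,dx\ge\frac12\|u_0\|_{L^2}^2$ for all $t<T$. Thus $\|u\|_{L^\infty}\gtrsim1$, and $\int_0^T\lambda^{-1}dt<\infty$. Now choose $L_t$ in setting (F) with $\lambda/2\le L\le1$ and $q\ge c_0$. For $\ep=1$ we have $\Lambda\ge c_0\lambda/2$, and Theorem \ref{thm1} excludes blow-up.

Conversely, suppose that there is no blow-up. Then $u$ is bounded in $C^{1,\nu}$ on $[0,T]$, and $\Omega$ is bounded below there. Since $\omega$ vanishes at infinity, $|\omega(\cdot,t)|$ has a maximum point $x_0$. There is $r\in(0,1]$, independent of $t$, such that $|\omega(x,t)-\omega(x_0,t)|\le(1-c_0)\Omega(t)$ for $|x-x_0|\le r$. In this ball, a vortex line issuing from $x_0$ satisfies $\gamma'\cdot\xi(x_0,t)\ge c_0\Omega(t)$. It therefore reaches the boundary with mass at most $r/(c_0\Omega)$. Hence $\lambda\ge r$, and the integral is finite. \qed

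\subsection{The Growth Rate in the Critical Case}

To obtain the exact constant, we apply Lemma \ref{maxp} to all subsegments of the $L_t$, with a weight adapted to (\ref{extend}).

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:}
Let $K=C_U/c_L$. By (\ref{Kstar}) there are $p\in(0,p_*)$ and $\ell\in(0,1]$ such that
\[
\frac{C_0}{1-e^{-C_0\ell}}\,(K+\beta\ell)<p+\beta .
\]
We first prove that
\begin{equation}\label{rate}
\Omega(t)\lesssim\tau^{-p}.
\end{equation}
By continuity we can fix $\ep>0$ and $\ell'\in(0,\ell)$ so that
\begin{equation}\label{choice}
\Big(\frac{C_0}{1-e^{-C_0y}}+\frac{\ep}{y}\Big)(K+\beta y)\le p+\beta\qquad\text{for }\ell'\le y\le\ell .
\end{equation}
Define $\psi(y)=y^\ep(e^{C_0y}-1)$ for $0\le y\le\ell$, and $\psi(y)=\psi(\ell)$ for $y\ge\ell$. The first factor in (\ref{choice}) is $\psi'/\psi$.

Fix $t_*<T$. For every $t\le t_*$ and every subsegment $J\subseteq L_t$, put
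\[
y(\sigma)=\frac{|J^\sigma|}{c_L(T-\sigma)^\beta},\qquad
g_J(\sigma)=(T-\sigma)^{p+\beta}\,\frac{\psi(y(\sigma))}{m(J)},\qquad 0\le\sigma\le t .
\]
Since $\psi(y)\le Cy$, (\ref{trivial}) gives $g_J(\sigma)\le C(T-\sigma)^p\Omega(\sigma)$. So the supremum $S$ of these functions is finite, and $\sup_Jg_J(0)$ is bounded independently of $t_*$. Let $\theta=(\ell'/\ell)^\ep$.

Suppose that $y(\sigma)\le\ell'$. Since $L(\sigma)\ge c_L(T-\sigma)^\beta$, we can extend $J^\sigma$ inside $L_\sigma$ to a segment $J'$ of length $\ell c_L(T-\sigma)^\beta$. On $L_\sigma$ we have $|\nabla\cdot\xi|\le C_0c_L^{-1}(T-\sigma)^{-\beta}$. Lemma \ref{mono} therefore gives
\[
g_J(\sigma)\le\big(y(\sigma)/\ell\big)^\ep g_{J'}(\sigma)\le\theta S .
\]
It follows that $y>\ell'$ on the set $\{g_J>\theta S\}$. By (\ref{stretch}),
\[
y'(\sigma)\le\frac{K+\beta y(\sigma)}{T-\sigma}.
\]
Where $\ell'<y<\ell$, this and (\ref{choice}) give $g_J'\le0$. On the set where $y\ge\ell$, the derivative of $\psi(y(\sigma))$ vanishes almost everywhere, so again $g_J'\le0$. Lemma \ref{maxp} now bounds $S$ independently of $t_*$. Taking $J\subseteq L_{t_*}$ with $y(t_*)=\ell$, we obtain $|J|/m(J)\lesssim(T-t_*)^{-p}$. Together with (\ref{pinch}) and (\ref{geom}), this proves (\ref{rate}).

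If $\beta\ge2/5$, then $p<1$, so $\Omega$ is integrable and the proof is complete.

Now let $\beta<2/5$, so that $p<2-5\beta/2$. Here we use Lemma \ref{growth} with a third size. For a segment $J$ parametrized by $\mu\in[0,m]$, let
\[
D(J)=\int_J\chi\,ds,\qquad \chi=\frac{4\mu(m-\mu)}{m^2}.
\]
The weight $\chi$ is carried by the flow, lies in $[0,1]$, and vanishes at the end points. For $J\subseteq L_\sigma$, (\ref{pinch}) and (\ref{geom}) give
\[
\tfrac23e^{-C_0}|J|\le D(J)\le|J|,\qquad|\pa_s\chi|\le\frac{4}{m|\omega|}\le\frac{4e^{C_0}}{|J|},\qquad\kappa\le\frac{C_0}{|J|}.
\]
Take $J=L_t^\sigma$. We integrate by parts in (\ref{stretch}) and apply Lemma \ref{trace} of the Appendix to get
\[
\frac{d}{d\sigma}D(L_t^\sigma)=-\int_Ju\cdot(\xi\,\pa_s\chi+\chi\kappa n)\,ds\lesssim\frac1{|J|}\int_J|u|\,ds\lesssim\Omega(\sigma)^{1/2}|J|^{-1/4}.
\]
We apply Lemma \ref{growth} with $\ep=1$. The lengths $L(t)\le L(0)+\int_0^TU$ are bounded, and $\Lambda\sim L$ by (\ref{geom}) and (\ref{pinch}). Thus (\ref{long}) holds with
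\[
h(\sigma)=C(T-\sigma)^{-p/2-5\beta/4}\gtrsim\Omega(\sigma)^{1/2}L(\sigma)^{-5/4},
\]
where we have used (\ref{rate}). Since $p/2+5\beta/4<1$, the function $h$ is integrable on $[0,T)$. We conclude that $\Omega\lesssim L^{-1}\lesssim\tau^{-\beta}$, which is integrable. \qed

\subsection{Flows at the Threshold}

\noindent{\bf Proof of Theorem \ref{thm3}(a):}
We use the following part of \cite[Theorems 1.1 and 1.2]{Ch}, which relies on a computer-assisted construction in the companion paper \cite{Ch1}. For $\nu<1/3$ close to $1/3$ there is an axisymmetric solution without swirl, with $u_0\in C^{1,\nu}\cap L^2$, which blows up at a finite time $T$ and whose angular vorticity $\omega^\theta$ satisfies
\begin{equation}\label{chen}
\big\|\tau\,\omega^\theta(R(t)\,\cdot\,,t)-\bar\omega\big\|_{L^\infty}\lesssim\tau^{0.01},\qquad R(t)\sim\tau^\beta .
\end{equation}
Here $\beta>1$, and the profile $\bar\omega$ is continuous, not identically zero, and obeys $|\bar\omega(y)|\lesssim(1+|y|)^{-1/\beta}$.

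The vortex lines are circles around the axis. Fix $y_0$ off the axis with $\bar\omega(y_0)\ne0$, and let $L_t$ be one half of the circle through $R(t)y_0$. For $t$ near $T$, (\ref{chen}) gives $\Omega\sim\tau^{-1}$, $q\gtrsim1$ and $L\sim R\sim\tau^\beta$.

Let $|x-x'|\le L\le1/2$. Formula (\ref{split}) of the Appendix, with $\rho=1$, gives
\[
|u(x)-u(x')|\lesssim L\|u_0\|_{L^2}+L\Omega+L\int_{2L\le|z-x|\le2}\frac{|\omega(z)|}{|z-x|^3}\,dz .
\]
By (\ref{chen}), $|\omega(z)|\lesssim\tau^{-1}(1+|z|/R)^{-1/\beta}+\tau^{-0.99}$. For a fixed $r>3\beta$, the first of these terms has $L^r$ norm $C\tau^{-1}R^{3/r}$. By H\"older's inequality it contributes at most $C\tau^{-1}(R/L)^{3/r}$ to the integral. The second contributes at most $C\tau^{-0.99}\log(1/L)$. Hence $U\lesssim L/\tau\sim\tau^{\beta-1}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}(b):}
Write $p=p_*$. We construct the flow first on a line, then near that line, and finally in the whole space.

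\emph{The profile on the line.} For a continuous function $k$, define
\[
G(y)=\exp\Big(-\int_0^yk\Big),\qquad V(y)=(p+\beta)\,G(y)\int_0^y\frac{dz}{G(z)},\qquad w(y)=V(y)-\beta y .
\]
Then $V$ is the solution of $V'=p+\beta-kV$ with $V(0)=0$, and it has the sign of $y$.

Let $\ell$ attain the maximum in (\ref{Kstar}). Put $k_*=C_0$ on $[0,\ell]$ and $k_*(y)=p/(K_*+\beta y)$ on $(\ell,1]$. If $\ell<1$, then $e^{-C_0\ell}=\beta/(p+\beta)$, so $K_*+\beta\ell=p/C_0$. Thus $k_*$ is continuous and $0\le k_*\le C_0$. The corresponding $w$ increases from $0$ to $K_*$ on $[0,\ell]$ and equals $K_*$ on $[\ell,1]$. Now let $k$ be a Bernstein polynomial of $k_*$ of sufficiently high degree. Then
\begin{equation}\label{osc}
0\le k\le C_0\ \text{ on }[0,1],\qquad \max_{[0,1]}w-\min_{[0,1]}w\le K,
\end{equation}
and $G$, $V$, $w$ are entire functions which are real on the real axis.

\emph{An exact solution near the line.} Let $W$ be the primitive of $w$ with $W(0)=0$, and set
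\[
\Psi(x_1,x_2,t)=\tau^{2\beta-1}\operatorname{Im}W\big(\tau^{-\beta}(x_1+ix_2)\big),\qquad v=(\pa_2\Psi,-\pa_1\Psi).
\]
Since $\Psi$ is harmonic, $v$ is a potential flow and solves the 2-D Euler equations. On the line $x_2=0$ we have $v=(\tau^{\beta-1}w(y),0)$, where $y=x_1/\tau^\beta$. Particles on this line obey
\begin{equation}\label{ydot}
\frac{dy}{dt}=\frac{V(y)}{\tau}.
\end{equation}
Backward in time they move toward $y=0$, so they can be followed to $t=0$. Hence the problem
\[
\vartheta_t+v\cdot\nabla\vartheta=0,\qquad\vartheta|_{t=0}=x_2\,G(x_1)
\]
has a smooth solution in a neighborhood of $\{x_2=0,\ 0\le t<1\}$. There the field $(v_1,v_2,\vartheta)$ solves (\ref{euler}); it is one of the classical $2\frac12$-dimensional flows \cite{MB}. Its vorticity is $(\pa_2\vartheta,-\pa_1\vartheta,0)$.

On $x_2=0$ we have $\vartheta=0$, and the logarithmic derivative of $\pa_2\vartheta$ along particles is
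\[
-\pa_2v_2=\pa_1v_1=\frac{w'(y)}{\tau}=\frac{p-k(y)V(y)}{\tau}.
\]
By (\ref{ydot}), the function $\tau^{-p}G(y)$ has the same logarithmic derivative, and it has the same initial value. Therefore
\[
\omega=\tau^{-p}G(y)\,e_1\qquad\text{on }x_2=0 .
\]
So $L_t=[0,\tau^\beta]\times\{(0,0)\}$ is a straight vortex line segment. These segments are nested, because $V(0)=0$ and $V(1)>0$. On $L_t$ the velocity is tangential and $|\nabla\cdot\xi|=\tau^{-\beta}k(y)$. By (\ref{osc}), $ML\le C_0$ and $U_\xi+U_nML\le K\tau^{\beta-1}$.

\emph{Truncation.} Let $B=\int_0^{x_2}\vartheta\,dx_2'$. Let $\zeta\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$, and put $Z_\rho=\zeta(x_1/\tau^\beta)\,\zeta(x_2/\rho)\,\zeta(x_3/\rho)$. We define
\[
u=\nabla\times\big(Z_{\rho_1}\Psi\,e_3-Z_{\rho_2}B\,e_1\big),\qquad\rho_1=\tau^{\beta+p-1}\le\tau^\beta,
\]
where $\rho_2(t)\in(0,\rho_1]$ is chosen as follows. On $x_2=0$ we have $B=0$, $\nabla B=0$ and $|\nabla^2B|=\tau^{-p}G(y)$. By compactness on each closed subinterval of $[0,1)$, there is a smooth positive $\rho_2$ such that $B$ is defined and $|\nabla^2B|\le2\tau^{-p}\max_{[-3,3]}G$ for $|x_1|\le3\tau^\beta$, $|x_2|\le3\rho_2$. In that region $|\nabla B|\lesssim\tau^{-p}\rho_2$ and $|B|\lesssim\tau^{-p}\rho_2^2$. Since $\Psi=0$ on $x_2=0$, on the support of $Z_{\rho_1}$ we have
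\[
|\Psi|\lesssim\tau^{\beta-1}\rho_1,\qquad|\nabla\Psi|\lesssim\tau^{\beta-1},\qquad|\nabla^2\Psi|\lesssim\tau^{-1}.
\]
It follows that $|u|\lesssim\tau^{\beta-1}$, $|\nabla u|\lesssim\tau^{-p}$, and
\[
\|u\|_{L^2}^2\lesssim\tau^{2\beta-2}\,\tau^\beta\rho_1^2=\tau^{5\beta+2p-4}\le1 .
\]
Near the segments both cut-off functions equal $1$, so $u=(v_1,v_2,\vartheta)$ there.

Finally, to make $\Omega$ an exact power of $\tau$, we add to $u$ the field $b((x-x_0)/\tau^p)$. Here $b$ is a fixed divergence-free field in $C_c^\infty$ with $A=\|\nabla\times b\|_{L^\infty}$ large, and $x_0$ is so far away that the supports are disjoint. Then $\Omega(t)=A\tau^{-p}$, and all other properties are preserved. \qed

\section*{Appendix. Estimate of the Mean Velocity along a Vortex Line}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The bound $\|u\|_{L^\infty}\lesssim\Omega^{3/5}$ is proved in \cite[Lemma 4]{DHY} by splitting the Biot--Savart integral. The same splitting gives the exponent $1/2$ for the mean of $|u|$ along a curve.

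Let $\varphi\ge0$ be smooth, radial and supported in the unit ball, with integral $1$. Put
\[
\varphi_\rho(y)=\rho^{-3}\varphi(y/\rho),\qquad\Gamma_\rho(y)=\frac{y}{4\pi|y|^3}\int_{|z|>|y|}\varphi_\rho(z)\,dz .
\]
The kernel $\Gamma_\rho$ is supported in $|y|\le\rho$ and satisfies $|\Gamma_\rho|\le(4\pi|y|^2)^{-1}$ and $|\nabla\Gamma_\rho|\le C|y|^{-3}$. It is the gradient of a compactly supported function, and $\nabla\cdot\Gamma_\rho=\delta_0-\varphi_\rho$. Since $\Delta u=-\nabla\times\omega$ for a divergence-free field $u$, we have
\begin{equation}\label{split}
u(x)=(\varphi_\rho*u)(x)+\int\Gamma_\rho(y)\times\omega(x+y)\,dy .
\end{equation}

\begin{lem}\label{trace}
Let $u\in C^1\cap L^2(\R^3)$ be divergence-free with $|\nabla\times u|\le\Omega$, and let $J$ be an arc with $\int_J\kappa\,ds\le C_0$. Then
\[
\frac1{|J|}\int_J|u|\,ds\le C\,\|u\|_{L^2}^{1/2}\,\Omega^{1/2}\,|J|^{-1/4},
\]
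where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
Cut $J$ into at most $C_0+1$ pieces of total curvature at most $1$. On each piece, the unit tangent has a component at least $\cos1>1/2$ in a fixed direction. Hence the part of $J$ inside any ball of radius $\rho$ has length at most $4(C_0+1)\rho$. By Jensen's inequality and Fubini's theorem,
\[
\int_J|\varphi_\rho*u|^2\,ds\le\int_{\R^3}|u(z)|^2\int_J\varphi_\rho(x-z)\,ds(x)\,dz\le C\rho^{-2}\|u\|_{L^2}^2 .
\]
The integral in (\ref{split}) is bounded by $\rho\Omega$. The Cauchy--Schwarz inequality now gives
\[
\frac1{|J|}\int_J|u|\,ds\le\rho\,\Omega+C\rho^{-1}|J|^{-1/2}\|u\|_{L^2},
\]
and we choose $\rho=\|u\|_{L^2}^{1/2}\Omega^{-1/2}|J|^{-1/4}$.
\end{proof}

\end{document}
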